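\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\val}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The structure of groups presentable by tree automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider groups whose elements can be encoded by labelled trees so that a finite automaton recognizes multiplication. For encodings by finite words, Oliver and Thomas proved that the finitely generated groups of this kind are exactly the virtually abelian ones. We prove that trees give no further finitely generated examples, even if the trees are infinite, an element may have many codes, and the automaton reads arbitrary advice. This follows from a uniform structure theorem: for every automaton there is a number $m$ such that in every countable group presented by this automaton, the subgroups of index at most $m$ have an abelian intersection. The same conclusion holds for the finite groups defined by a fixed $\CMSO_1$ formula in graphs of bounded cliquewidth, and it fails on every class of unbounded cliquewidth.
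\end{abstract}

\section{Introduction}

\paragraph*{Automatic presentations.}
A structure is \emph{word-automatic} if its elements can be encoded by finite words so that its relations are recognized by finite automata, which read the codes of the arguments synchronously~\cite{KN}. The basic example is the group of integers, written in binary. Using finite or infinite trees as codes gives the \emph{tree-automatic} and the \emph{$\omega$-tree-automatic} structures. The latter are the structures interpretable in S2S, the monadic second-order theory of the infinite binary tree, with elements represented by tuples of sets. All these structures have decidable first-order theories, by the theorem of Rabin~\cite{Rabin}. See~\cite{BGR} for a survey.

One may also let the automata read a fixed word or tree, called the \emph{advice}~\cite{AGR,CL}. This gives more structures. For instance, $(\mathbb{Q},+)$ is not word-automatic~\cite{Tsankov}, but it has a presentation with advice. Moreover, by varying the advice, a single automaton can present a whole class of structures, such as all finite abelian groups; see~\cite{AbuZaid,AGR}.

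\paragraph*{Presenting groups.}
A central problem in this area is to determine which members of a familiar algebraic class have a presentation. For finitely generated groups and finite words, the answer was given in 2005 by Oliver and Thomas~\cite{OT}. Such a group is word-automatic\footnote{Here the whole multiplication table must be recognized. This differs from the automatic groups of geometric group theory, where only multiplication by generators is recognized.} if and only if it is \emph{virtually abelian}, that is, it has an abelian subgroup of finite index. Nies and Thomas~\cite{NT} extended this by showing that every finitely generated subgroup of a word-automatic group is virtually abelian. The whole group need not be; see~\cite{NS} for a study of such examples.

Both proofs rest on a growth argument. A product of $n$ generators has a code of length $O(\log n)$, so the group they generate has polynomial growth, and by Gromov's theorem it is virtually nilpotent. For trees this argument gives nothing, as there are exponentially many trees of height $O(\log n)$. Trees are indeed more powerful: the free abelian group of countably infinite rank is tree-automatic, but not word-automatic~\cite{KNRS}. Particular groups can be excluded because their theories are undecidable. However, this says nothing about subgroups, about presentations with advice, or about groups with decidable theories, such as free groups~\cite{KM}. Other methods for trees were developed by Delhomm\'e~\cite{Del} and by Colcombet and L\"oding~\cite{CL}, with applications to ordinals, the random graph, and free monoids. To the best of our knowledge, the classification of finitely generated tree-automatic groups has remained open.

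\paragraph*{Our contribution.}
We settle this problem, for all the kinds of presentations mentioned above. We say that an automaton \emph{presents} a group if it does so in the most liberal sense: codes are infinite trees, an element may have many codes, and advice is allowed. See Definition~\ref{def:presentation}.

\begin{theorem}\label{thm:fg}
For a finitely generated group $G$, the following conditions are equivalent:
\begin{itemize}[nosep]
\item[(i)] $G$ is virtually abelian;
\item[(ii)] $G$ is word-automatic;
\item[(iii)] $G$ is tree-automatic;
\item[(iv)] $G$ is presented by an automaton on infinite trees, possibly with advice.
\end{itemize}
\end{theorem}

In particular, no finitely generated non-abelian free group is interpretable in S2S, even with set parameters. We derive Theorem~\ref{thm:fg} from a structure theorem that applies to all countable groups, including the finite ones. For a group $G$, let $G^{[m]}$ denote the intersection of all subgroups of $G$ of index at most $m$.

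\begin{theorem}\label{thm:structure}
For every tree automaton $\Ac$ there is $m\in\N$ such that for every countable group $G$ presented by $\Ac$, with any advice, the subgroup $G^{[m]}$ is abelian. Consequently:
\begin{itemize}[nosep]
\item[(i)] every $d$-generated subgroup of $G$ has an abelian subgroup of index at most $(m!)^{(m!)^d}$;
\item[(ii)] $G$ satisfies the law $x^{m!}y^{m!}=y^{m!}x^{m!}$; and
\item[(iii)] every non-abelian simple subgroup of $G$ has at most $m!$ elements.
\end{itemize}
\end{theorem}

Thus $G$ has an abelian normal subgroup whose quotient embeds in a Cartesian power of the symmetric group $\Sym(m)$. Both layers are needed already for word-automatic groups. The abelian subgroup cannot be omitted, because of $\mathbb{Z}$, and the quotient cannot be made finite, because of the direct sum of countably many copies of $\Sym(3)$. As far as we know, Theorem~\ref{thm:structure} is new also for words. There it strengthens the theorem of Nies and Thomas by bounding the index, and its proof does not use Gromov's theorem.

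Since $m$ does not depend on the advice, the theorem transfers to finite groups whose elements are encoded by tuples of vertex subsets in a graph. Here $\CMSO_1$ is monadic second-order logic with quantification over vertex subsets and with modular counting.

\begin{theorem}\label{thm:graphs}
A class of finite graphs $\Cc$ has bounded cliquewidth if and only if for every $\CMSO_1$ formula $\mu$ there is $m\in\N$ such that $G^{[m]}$ is abelian for every group $G$ defined by $\mu$ in a graph from $\Cc$.
\end{theorem}

Our proof shares a compression step with the method by which Paszke and Pilipczuk~\cite{PP} bound the VC density of set systems definable in trees. They cut a tree into pieces and replace each piece by a label, from a fixed finite set, that records its effect on an automaton. A single parameter disturbs a single label, and the bound follows by counting labellings. We apply such a compression, at a single node, to a long product of group elements, changing one factor at a time. If there are more factors than labels, then changes to two different factors receive the same label. The automaton then cannot tell whether a change made inside a subtree comes before a change made outside it, and this forces a group identity (Lemma~\ref{lem:square}). From it we obtain two commuting normal subgroups at every node of the tree. An induction over the tree combines them into one abelian subgroup.

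The analysis of a single node (Theorem~\ref{thm:cut}) applies equally to any group interpretable in the disjoint union of two structures. Decompositions of such groups, with sharper definability properties, were obtained under model-theoretic assumptions on the structures by Berarducci and Mamino~\cite{BM}, Wagner~\cite{Wagner}, and Berarducci, Eleftheriou, and Mamino~\cite{BEM}. We need no such assumptions. To handle infinite codes we adapt an argument of Kaiser, Rubin, and B\'ar\'any~\cite{KRB}. This is the only place where countability is used, and we do not know whether Theorem~\ref{thm:structure} holds without it. The passage from trees to graphs follows~\cite{PP}.

\section{Preliminaries}

\subsection{Groups and colourings}

We write $[n]=\{1,\ldots,n\}$. Two subgroups \emph{commute} if every element of one commutes with every element of the other. We use Ramsey's theorem for pairs, in its finite and infinite forms, and the following two classical results.

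\begin{lemma}[Neumann~\cite{Neumann}]\label{lem:neumann}
If a group is covered by $n$ cosets of subgroups, then one of these subgroups has index at most $n$.
\end{lemma}

\begin{lemma}[Product Ramsey Theorem, see~\cite{GRS}]\label{lem:box}
For all $n,k\in\N$ there is $r\geq 2$ such that in every partition of $[r]^n$ into at most $k$ parts, some part contains a \emph{box}: a product of $n$ two-element sets.
\end{lemma}

\subsection{MSO and tree automata}

Let $T=\{0,1\}^*$ be the infinite binary tree. Its root is $\varepsilon$, and the children of a node $u$ are $u0$ and $u1$. We write $T_u$ for the set of descendants of $u$, including $u$. A \emph{branch} is an infinite path starting at the root. For a finite alphabet $\Sigma$, a \emph{$\Sigma$-tree} is a map $T\to\Sigma$. A tuple of trees is regarded as one tree over the product alphabet.

A \emph{tree automaton} consists of a finite alphabet, a finite set of states with integer priorities, an initial state, and a set of transitions. A \emph{run} on a tree assigns states to nodes so that the root gets the initial state and, at every node, the state, the letter, and the states of the two children form a transition. The run is \emph{accepting} if on every branch the largest priority seen infinitely often is even.

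\begin{lemma}[Rabin~\cite{Rabin}]\label{lem:rabin}
A set of $\Sigma$-trees is definable in monadic second-order logic ($\MSO$) if and only if it is the set of trees on which some tree automaton has an accepting run.
\end{lemma}

\subsection{Groups definable in logic}

\begin{definition}\label{def:presentation}
Let $\Ac$ be a tree automaton over an alphabet $\Gamma\times\Sigma^3$, and let $\sigma$ be a $\Gamma$-tree. We say that $\Ac$ \emph{presents} a group $G$ \emph{with advice $\sigma$} if there are a set $D$ of $\Sigma$-trees and a surjection $\nu\colon D\to G$ such that
$$\Ac\text{ accepts }(\sigma,x,y,z)\qquad\text{if and only if}\qquad x,y,z\in D\ \text{ and }\ \nu(x)\nu(y)=\nu(z).$$
A tree $x\in D$ is called a \emph{code} of $\nu(x)$.
\end{definition}

Presentations by finite trees are a special case, obtained by padding with a blank letter. So are presentations by finite words, which we write along the leftmost branch.

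The set $D$ is a projection of the accepted relation. Also, $\nu(x)=\nu(y)$ holds if and only if there is a tree $e$ such that $\Ac$ accepts both $(\sigma,e,e,e)$ and $(\sigma,e,x,y)$. Hence Lemma~\ref{lem:rabin} gives the following.

\begin{lemma}\label{lem:fo}
For every first-order formula $\varphi(\bar x)$ in the language of groups there is a tree automaton, depending only on $\Ac$ and $\varphi$, that accepts $(\sigma,\bar x)$ if and only if $\bar x$ is a tuple of codes of elements satisfying $\varphi$ in $G$.
\end{lemma}

The definition for finite structures is analogous. The logic $\CMSO$ extends $\MSO$ with tests of the cardinality of a set modulo a constant. On graphs, given by their adjacency relations, it is called $\CMSO_1$. Let $\mu(\bar X,\bar Y,\bar Z,\bar W)$ be a $\CMSO$ formula whose free variables are set variables, with $|\bar X|=|\bar Y|=|\bar Z|$. We say that $\mu$ \emph{defines} $G$ in a finite structure if, for some value of the parameters $\bar W$, there is a surjection $\nu$ from a set $D$ of tuples of subsets onto $G$ such that $\mu$ holds exactly when $\bar X,\bar Y,\bar Z\in D$ and $\nu(\bar X)\nu(\bar Y)=\nu(\bar Z)$.

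\section{Cuts}\label{sec:cuts}

In this section we study what a presentation says about the group when all codes are cut at one node. We need only the fact that each of the two pieces can be compressed to a label, so we work in an abstract setting.

\begin{definition}
A \emph{cut} of a group $G$ consists of two sets $P,Q$ and a partial surjection $(p,q)\mapsto\val{p,q}$ from $P\times Q$ onto $G$.

A relation $R\subseteq G^n$ has \emph{width} at most $c$ in this cut if the tuples in $P^n$ and the tuples in $Q^n$ can be labelled with elements of $[c]$ so that the labels of $\bar p$ and $\bar q$ determine whether
$$\val{p_1,q_1},\ldots,\val{p_n,q_n}\ \text{ are all defined and form a tuple in }R.$$
The cut has \emph{width} at most $c$ if this holds for the three relations
$$x=x,\qquad\qquad xy=z,\qquad\qquad x_2x_1^{-1}=x_4x_3^{-1}.$$
\end{definition}

A \emph{column} is the set of all values $\val{p,q}$ for a fixed $q$, and a \emph{row} is the set of all values $\val{p,q}$ for a fixed $p$. The simplest cut is that of a direct product $G=P\times Q$, where the columns and the rows are the cosets of two commuting normal subgroups. We shall see that every cut resembles this one.

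For the rest of the section we fix a cut of width at most $c$. A quantity is \emph{bounded} if it has an upper bound depending only on $c$.

\subsection{Split matrices}

A \emph{matrix} is a map $f\colon I\times J\to G$, where $I$ and $J$ are arbitrary sets. Products and inverses of matrices are taken entry by entry. We call $f$
\begin{itemize}[nosep]
\item \emph{split} if $f(i,j)=\val{p_i,q_j}$ for some $p_i\in P$ and $q_j\in Q$;
\item \emph{flat} if $f(i,j)=\alpha_i\beta_j$ for some $\alpha_i,\beta_j\in G$.
\end{itemize}
Both properties pass to submatrices, and constant matrices are split. The submatrix on $\{i,i'\}\times\{j,j'\}$ is flat if and only if
\begin{equation}\label{eq:flat}
f(i',j)f(i,j)^{-1}=f(i',j')f(i,j')^{-1},
\end{equation}
or equivalently, $f(i,j)^{-1}f(i,j')=f(i',j)^{-1}f(i',j')$.

Given partitions of $I$ and $J$, a \emph{block} is the product of a part of $I$ and a part of $J$. A matrix is \emph{piecewise split} if $I$ and $J$ can be partitioned into boundedly many parts so that the matrix is split on every block. \emph{Piecewise flat} matrices are defined in the same way.

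\begin{lemma}\label{lem:product}
Any product of a bounded number of piecewise split matrices and their inverses is piecewise split.
\end{lemma}
\begin{proof}
We may pass to common refinements of partitions, and we have $f^{-1}=f^{-1}\cdot 1$ and $fg=(f^{-1})^{-1}g$. So it suffices to consider $h=f^{-1}g$, where $f(i,j)=\val{p_i,q_j}$ and $g(i,j)=\val{p'_i,q'_j}$.

We use the labels for the relation $xy=z$. Partition $I$ according to the set of labels taken by the triples $(p_i,p,p'_i)$ for $p\in P$. Partition $J$ according to the set of labels taken by the triples $(q_j,q,q'_j)$ for $q\in Q$. Each partition has at most $2^c$ parts.

Consider a block $I'\times J'$ and pick $(i_0,j_0)$ in it. By surjectivity, $h(i_0,j_0)=\val{p,q}$ for some $p,q$. For each $i\in I'$ choose $p''_i$ so that $(p_i,p''_i,p'_i)$ has the same label as $(p_{i_0},p,p'_{i_0})$. Similarly, for each $j\in J'$ choose $q''_j$ so that $(q_j,q''_j,q'_j)$ has the same label as $(q_{j_0},q,q'_{j_0})$. Then $\val{p''_i,q''_j}$ is defined and $f(i,j)\val{p''_i,q''_j}=g(i,j)$. Hence $h(i,j)=\val{p''_i,q''_j}$ on the whole block.
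\end{proof}

The next lemma is the main step of the proof. Informally, it exploits the fact that two positions in a long sequence cannot be compared if only a label of each is known.

\begin{lemma}\label{lem:square}
There is a bounded number $r\geq 2$ such that every split $r\times r$ matrix has a flat $2\times 2$ submatrix.
\end{lemma}
\begin{proof}
Let $n=c+1$. Given a split matrix $f$ on $[r]\times[r]$, define a matrix $F$ on $[r]^n\times[r]^n$ by
$$F(\bar\imath,\bar\jmath)=f(i_1,j_1)\,f(i_2,j_2)\cdots f(i_n,j_n).$$
Each factor is a split matrix on $[r]^n\times[r]^n$. By Lemma~\ref{lem:product}, $F$ is piecewise split, with a bound on the number of parts that does not depend on $r$. We choose $r$ by applying Lemma~\ref{lem:box} to $n$ and this bound. Then $F$ is split on the product of some boxes $\prod_t\{i_t,i'_t\}$ and $\prod_t\{j_t,j'_t\}$.

Let $p_0\in P$ be the element that this splitting assigns to $(i_1,\ldots,i_n)$. For $t\in[n]$, let $p_t$ be the element assigned to the same tuple with $i_t$ replaced by $i'_t$. Define $q_0,q_1,\ldots,q_n\in Q$ in the same way from the second box. For $s,t\in[n]$, consider the equality
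\begin{equation}\label{eq:st}
\val{p_s,q_0}\val{p_0,q_0}^{-1}=\val{p_s,q_t}\val{p_0,q_t}^{-1}.
\end{equation}
Each of the four values is a product of $n$ entries of $f$, and on each side the factors with indices larger than $s$ cancel. Write $U_s=f(i_1,j_1)\cdots f(i_{s-1},j_{s-1})$. If $s<t$, then both sides are equal to
$$U_s\,f(i'_s,j_s)f(i_s,j_s)^{-1}\,U_s^{-1},$$
so \eqref{eq:st} holds.

The truth of \eqref{eq:st} is determined by the labels of $(p_0,p_s,p_0,p_s)$ and $(q_0,q_0,q_t,q_t)$. As $n>c$, there are $s<t$ such that $(p_0,p_s,p_0,p_s)$ and $(p_0,p_t,p_0,p_t)$ have the same label. Since \eqref{eq:st} holds for the pair $(s,t)$, it also holds for the pair $(t,t)$, where it reads
$$U_t\,f(i'_t,j_t)f(i_t,j_t)^{-1}\,U_t^{-1}=U_t\,f(i'_t,j'_t)f(i_t,j'_t)^{-1}\,U_t^{-1}.$$
By \eqref{eq:flat}, the matrix $f$ is flat on $\{i_t,i'_t\}\times\{j_t,j'_t\}$.
\end{proof}

We now pass from one flat submatrix to a partition into flat blocks.

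\begin{lemma}\label{lem:flat}
Every piecewise split matrix is piecewise flat.
\end{lemma}
\begin{proof}
By taking common refinements, it suffices to consider a split matrix $f(i,j)=\val{p_i,q_j}$ on $I\times J$. For $j,j'\in J$, let $E_{jj'}$ be the equivalence relation on $I$ whose classes are the fibres of the map
$$i\mapsto f(i,j)^{-1}f(i,j').$$
Thus $(i,i')\in E_{jj'}$ if and only if \eqref{eq:flat} holds. We have $E_{jj'}=E_{j'j}$, and this relation is determined by the label of $(q_j,q_j,q_{j'},q_{j'})$. So at most $c$ different relations occur.

Let $r$ be given by Lemma~\ref{lem:square}. Call $j$ and $j'$ \emph{far} if $E_{jj'}$ has at least $r$ classes; no index is far from itself. We claim that sets of pairwise far indices have bounded size. Indeed, by Ramsey's theorem, a large enough such set contains $r$ indices all of whose pairs give the same relation $E$. These indices, together with $r$ pairwise $E$-inequivalent elements of $I$, determine a split $r\times r$ matrix with no flat $2\times2$ submatrix. This contradicts Lemma~\ref{lem:square}.

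Let $J_0$ be a maximal set of pairwise far indices. Partition $J$ by assigning to every $j$ some $j_0\in J_0$ that is not far from $j$. Partition $I$ by the common refinement of all relations $E_{jj'}$ with fewer than $r$ classes; this gives at most $r^c$ parts. On a block whose indices $j$ are assigned to $j_0$, the element $\beta_j=f(i,j_0)^{-1}f(i,j)$ does not depend on $i$. Hence $f(i,j)=f(i,j_0)\beta_j$ is flat on this block.
\end{proof}

\subsection{Commuting subgroups}

We apply Lemma~\ref{lem:flat} twice. The first application writes $G$ as a product of two sets, and the second shows that these sets nearly commute.

\begin{theorem}\label{thm:cut}
For every $c$ there is $k$ such that every cut of width at most $c$ of a group $G$ has the following properties.
\begin{itemize}[nosep]
\item[(i)] There are maps $p\mapsto p^*$ from $P$ to $P$ and $q\mapsto q^*$ from $Q$ to $Q$, each taking at most $k$ values, such that whenever $\val{p,q}$ is defined, so are the other terms below, and
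$$\val{p,q}=\val{p,q^*}\val{p^*,q^*}^{-1}\val{p^*,q}.$$
\item[(ii)] There are commuting normal subgroups $A,B$ of $G$ such that every column meets at most $k$ cosets of $A$, and every row meets at most $k$ cosets of $B$.
\end{itemize}
\end{theorem}
\begin{proof}
Partition $P$ and $Q$ by the labels for the relation $x=x$. On each block, the map $\val{\cdot,\cdot}$ is either nowhere defined or a split matrix. By Lemma~\ref{lem:flat}, we can refine the partitions, keeping the number of parts bounded, so that on each block the map is either nowhere defined or flat. Choose a representative in every part, and let $p^*$ and $q^*$ be the representatives of the parts of $p$ and $q$. Then (i) follows from flatness.

For (ii), let $(p,q)$ range over the pairs with $\val{p,q}$ defined, and put
$$X=\{\val{p,q^*}\}\qquad\text{and}\qquad Y=\{\val{p^*,q^*}^{-1}\val{p^*,q}\}.$$
By (i) we have $G=XY$. In the factorization $\val{p,q}=xy$ given by (i), the factor $y$ takes boundedly many values when $q$ is fixed, and $x$ takes boundedly many values when $p$ is fixed. Hence every column is covered by boundedly many right translates of $X$, and every row by boundedly many left translates of $Y$.

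The set $X$ is covered by boundedly many columns, and $Y$ by boundedly many left translates of rows. Using Lemma~\ref{lem:product}, we see that the matrices $(x,y)\mapsto x$ and $(x,y)\mapsto y$ on $X\times Y$ are piecewise split, and therefore so is
$$(x,y)\mapsto yx.$$
By Lemma~\ref{lem:flat} this matrix is piecewise flat. Fix partitions of $X$ and $Y$ witnessing this, and write $\sim$ for lying in the same part. If $x\sim x'$ and $y\sim y'$, then \eqref{eq:flat} gives
$$y\,x'x^{-1}\,y^{-1}=y'\,x'x^{-1}\,y'^{-1}.$$
In other words, $x'x^{-1}$ commutes with $y^{-1}y'$. Let $A_0$ be the subgroup generated by all $x'x^{-1}$ with $x\sim x'$, and let $B_0$ be the subgroup generated by all $y^{-1}y'$ with $y\sim y'$. Then $A_0$ and $B_0$ commute. It remains to replace them by normal subgroups.

\begin{claim}\label{cl:cosets}
The set $X$ is covered by boundedly many left cosets of $A_0$, and by boundedly many right cosets of any given conjugate of $A_0$. The set $Y$ is covered by boundedly many right cosets of $B_0$, and by boundedly many left cosets of any given conjugate of $B_0$.
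\end{claim}

Indeed, each part of $X$ lies in one right coset of $A_0$, so every column is covered by boundedly many right cosets of $A_0$. Let $g\in G$. By Lemma~\ref{lem:product}, applied to matrices on $X\times\{1\}$, each of the sets $X^{-1}$ and $gX$ is covered by boundedly many columns, and hence by boundedly many right cosets of $A_0$. Taking inverses in the first cover, we cover $X$ by left cosets of $A_0$. Multiplying the second by $g^{-1}$ on the left, we cover $X$ by right cosets of $g^{-1}A_0g$. The argument for $Y$ is symmetric, using rows and the sets $Y^{-1}$ and $Yg$. This proves the claim.

As $G=XY$, Claim~\ref{cl:cosets} shows that $G$ is covered by boundedly many sets of the form $gA_0B_0g'$. Each of them is a coset of a conjugate of the subgroup $A_0B_0$. By Lemma~\ref{lem:neumann}, this subgroup has bounded index. It normalizes both $A_0$ and $B_0$, so each of these has boundedly many conjugates.

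Let $A$ be the intersection of the conjugates of $A_0$, and let $B$ be the intersection of the conjugates of $B_0$. These are commuting normal subgroups. Intersecting the covers from Claim~\ref{cl:cosets}, we see that $X$ meets boundedly many cosets of $A$, and $Y$ meets boundedly many cosets of $B$. Since columns and rows are covered by boundedly many translates of $X$ and $Y$, respectively, (ii) follows.
\end{proof}

\section{Trees}

In this section we prove Theorems~\ref{thm:fg} and~\ref{thm:structure}. Fix a countable group $G$ presented by $\Ac$, with $\sigma$, $\Sigma$, $D$, and $\nu$ as in Definition~\ref{def:presentation}. From now on, \emph{bounded} means bounded in terms of $\Ac$ alone. We first attach a subgroup of bounded index to every node of $T$, and then to every branch. Afterwards we show that elements lying in all these subgroups commute.

\subsection{Nodes}

Every node $u$ gives a cut of $G$. Let $P$ consist of the maps $T_u\to\Sigma$ and let $Q$ consist of the maps $T\setminus T_u\to\Sigma$. We put $\val{p,q}=\nu(p\cup q)$ whenever $p\cup q\in D$. Thus a \emph{column at $u$} is obtained by fixing the part of a code outside $T_u$, and a \emph{row at $u$} by fixing the part inside $T_u$.

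\begin{lemma}\label{lem:width}
The cut at every node has bounded width.
\end{lemma}
\begin{proof}
For each of the three relations in the definition of width, take the automaton given by Lemma~\ref{lem:fo}. Label a tuple $\bar p$ by the set of states from which this automaton accepts $\bar p$, read together with the advice on $T_u$. Label a tuple $\bar q$ by the set of states assigned to $u$ by those partial runs on $\bar q$ and the remaining advice that satisfy the acceptance condition on all branches avoiding $u$. The whole tuple is accepted if and only if the two sets intersect.
\end{proof}

Hence Theorem~\ref{thm:cut} applies at every node $u$, with one bounded number $k$. We fix the resulting subgroups and denote them by $A_u$ and $B_u$. The choices at different nodes are unrelated, so to compare a node $u$ with its children we take intersections:
\begin{align*}
K_{u,0}&=A_u\cap A_{u0}\cap B_{u1},\\
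K_{u,1}&=A_u\cap B_{u0}\cap A_{u1},\\
K_{u,2}&=B_u\cap B_{u0}\cap B_{u1}.
\end{align*}
These subgroups are normal. Their product $N_u=K_{u,0}K_{u,1}K_{u,2}$ is a normal subgroup contained in $A_uB_u$.

\begin{lemma}\label{lem:node}
For every node $u$, the subgroup $N_u$ has bounded index.
\end{lemma}
\begin{proof}
A column at $u0$ is contained in a column at $u$ and in a row at $u1$. So it meets at most $k^3$ cosets of $K_{u,0}$. Likewise, a column at $u1$ meets at most $k^3$ cosets of $K_{u,1}$. A row at $u$ is contained in a row at $u0$ and in a row at $u1$, so it meets at most $k^3$ cosets of $K_{u,2}$. In particular, each of these sets meets at most $k^3$ cosets of $N_u$.

Let $t\in D$. By Theorem~\ref{thm:cut}(i) at $u0$, we have $\nu(t)=x_0y_0^{-1}\nu(t')$. Here $x_0$ and $y_0$ lie in the union of $k$ fixed columns at $u0$, and $t'$ is obtained from $t$ by replacing the subtree at $u0$ with one of $k$ fixed trees. Applying the same statement to $t'$ at $u1$, we get
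$$\nu(t)=x_0\,y_0^{-1}\,x_1\,y_1^{-1}\,\nu(t''),$$
where $x_1$ and $y_1$ lie in the union of $k$ fixed columns at $u1$. The subtree of $t''$ at $u$ is one of at most $|\Sigma|k^2$ fixed trees, so $\nu(t'')$ lies in the union of that many fixed rows at $u$. Therefore each of the five factors takes boundedly many values modulo $N_u$ as $t$ ranges over $D$.
\end{proof}

\subsection{Branches}

If all codes are finite trees, then any finitely many codes are blank below every sufficiently deep node, so their values lie in one row at that node. The next lemma replaces this observation for infinite codes. Its proof is the shuffling argument that Kaiser, Rubin, and B\'ar\'any~\cite{KRB} gave for infinite words. We run it along a branch, after compressing the pieces of the tree between nodes of the branch to labels.

\begin{lemma}\label{lem:tails}
There is a bounded number $\ell$ with the following property. For every branch $u_0,u_1,\ldots$ and every finite $F\subseteq G$, the set $F$ is covered by at most $\ell$ rows at $u_n$, for all sufficiently large $n$.
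\end{lemma}
\begin{proof}
Let $\Ec$ be the automaton given by Lemma~\ref{lem:fo} for the formula $x=y$. For $n<n'$, the \emph{segment} $S(n,n')$ is the set $T_{u_n}\setminus T_{u_{n'}}$. The \emph{profile} of a pair of $\Sigma$-trees on this segment is the set of triples $(s,\pi,s')$ for which $\Ec$, reading the pair and the advice, has a partial run on the segment such that:
\begin{itemize}[nosep]
\item the states at $u_n$ and $u_{n'}$ are $s$ and $s'$, respectively;
\item the largest priority at $u_n,\ldots,u_{n'-1}$ is $\pi$; and
\item every infinite path contained in the segment satisfies the acceptance condition.
\end{itemize}
Let $\ell$ be the number of possible profiles. The profile on the union of two consecutive segments is obtained from their profiles by a fixed binary operation, which we write as a product. If $T$ is partitioned into infinitely many consecutive segments, then the sequence of their profiles determines whether $\Ec$ accepts the pair.

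Say that two trees have \emph{equal tails} if they agree on $T_{u_n}$ for some $n$, and hence for all larger $n$. Choose $w_1,w_2,\ldots\in D$, for as long as possible, so that no code of $\nu(w_j)$ has equal tails with any $w_i$ for $i<j$. If this process stops after at most $\ell$ trees, then every element of $G$ has a code that has equal tails with one of them, and the lemma follows. So suppose that $w_1,\ldots,w_{\ell+1}$ have been chosen.

By the infinite Ramsey theorem, there are $0<n_1<n_2<\cdots$ and profiles $e_{ij}$ such that $(w_i,w_j)$ has profile $e_{ij}$ on $S(n_a,n_b)$, for all $i,j\in[\ell+1]$ and $1\leq a<b$. Pick $i<j$ with $e_{ii}=e_{jj}$. Write $e=e_{ii}$ and $f=e_{ij}$, and note that $ee=e$. Let $d$ be the profile of $(w_j,w_j)$ on $S(0,n_1)$.

For $Z\subseteq\{2,3,\ldots\}$, let $t_Z$ be the tree that agrees with $w_i$ on the segments $S(n_a,n_{a+1})$ for $a\in Z$, and with $w_j$ elsewhere. The pair $(t_Z,t_Z)$ has the profile sequence $d,e,e,\ldots$, as does $(w_j,w_j)$. So $t_Z\in D$.

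Let $E$ be the set of positive even integers. By identifying $E$ with $\mathbb{Q}$ and taking the sets of rationals below each real number, we obtain an uncountable chain of subsets of $E$ with pairwise infinite differences. As $G$ is countable, two members $Z'\subsetneq Z$ of this chain satisfy $\nu(t_Z)=\nu(t_{Z'})$. The profile sequence of $(t_Z,t_{Z'})$ consists of $d$ followed by infinitely many $f$'s, each immediately preceded by a non-empty run of $e$'s. Merging the segments in each run, we conclude that the sequence
$$d,\ e,\ f,\ e,\ f,\ \ldots$$
leads to acceptance.

This is the profile sequence of $(t_E,t_\emptyset)$. It is also the profile sequence of $(t_{\{2,3,\ldots\}},t_E)$, after merging the first two segments with profile $e$. Hence
$$\nu(t_{\{2,3,\ldots\}})=\nu(t_E)=\nu(t_\emptyset)=\nu(w_j).$$
But $t_{\{2,3,\ldots\}}$ has equal tails with $w_i$, which contradicts the choice of $w_j$.
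\end{proof}

\begin{lemma}\label{lem:branch}
For every branch $u_0,u_1,\ldots$, the set $\bigcup_n B_{u_n}$ contains a subgroup of index at most $k\ell$ in $G$.
\end{lemma}
\begin{proof}
Fix a non-principal ultrafilter $\mathcal U$ on $\N$, and let $B$ be the set of all $g\in G$ such that $\{n: g\in B_{u_n}\}\in\mathcal U$. This is a subgroup contained in $\bigcup_n B_{u_n}$. Take any $k\ell+1$ elements of $G$. By Lemma~\ref{lem:tails} and Theorem~\ref{thm:cut}(ii), for all large $n$ two of them lie in the same coset of $B_{u_n}$. Some pair does so for a set of indices $n$ belonging to $\mathcal U$, and this pair lies in one coset of $B$.
\end{proof}

\subsection{The abelian subgroup}

We are ready to combine the subgroups constructed above.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Choose a bounded $m\geq k\ell$ that is at least the bound from Lemma~\ref{lem:node}. Let $g,h\in G^{[m]}$. We show that $g$ and $h$ commute.

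For every node $u$ we have $g,h\in N_u\subseteq A_uB_u$. A \emph{component} of $g$ at $u$ is an element $a\in A_u$ such that $g\in aB_u$. Two components differ by an element of $A_u\cap B_u$. Such an element commutes with all of $A_uB_u$, and in particular with $h$. So either every component of $g$ at $u$ commutes with $h$, or none does. In the first case we call $u$ \emph{good}.

\begin{claim}\label{cl:up}
If both children of $u$ are good, then $u$ is good.
\end{claim}

Indeed, as $g\in N_u$, we can write $g=a_0a_1b$ with $a_0\in K_{u,0}$, $a_1\in K_{u,1}$, and $b\in K_{u,2}$. Since $a_0\in A_{u0}$ and $a_1b\in B_{u0}$, the element $a_0$ is a component at $u0$. The elements $a_0\in A_{u0}$ and $a_1\in B_{u0}$ commute, so also $g=a_1(a_0b)$, which shows that $a_1$ is a component at $u1$. Therefore both $a_0$ and $a_1$ commute with $h$. Their product lies in $A_u$ and $b\in B_u$, so $a_0a_1$ is a component at $u$. This proves the claim.

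By Lemma~\ref{lem:branch}, every branch contains a node $u$ with $g\in B_u$. There the identity is a component of $g$, so $u$ is good. If the root were not good, then Claim~\ref{cl:up} would let us construct a branch with no good node. Hence the root is good.

At the root, the whole group is a single column, so $A_\varepsilon$ has index at most $k$. Thus $g\in A_\varepsilon$, and $g$ is its own component at the root. We conclude that $g$ commutes with $h$, so $G^{[m]}$ is abelian.

It remains to derive (i)--(iii). Let $H$ be a subgroup of $G$, and let $H_0$ be the intersection of the kernels of all homomorphisms $H\to\Sym(m)$. By considering the action of $H$ on the cosets of each subgroup of index at most $m$ in $G$, we see that $H_0\subseteq G^{[m]}$. So $H_0$ is abelian. If $H$ is $d$-generated, then there are at most $(m!)^d$ such homomorphisms, which gives (i). For $H=G$, the subgroup $H_0$ contains all $(m!)$-th powers, which gives (ii). If $H$ is simple and non-abelian, then $H_0\neq H$. So one of the homomorphisms is non-trivial, and hence injective, which gives (iii).
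\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
The implication from (i) to (ii) is due to Oliver and Thomas~\cite{OT}. The implications from (ii) to (iii) and from (iii) to (iv) hold because each kind of presentation is a special case of the next. Finally, a finitely generated group is countable, so (iv) implies (i) by Theorem~\ref{thm:structure}(i).
\end{proof}

\section{Graphs}

We now prove Theorem~\ref{thm:graphs}. As in~\cite{PP}, we move between trees, graphs, and grids using transductions, for which we refer to~\cite{CE}. The Backwards Translation Theorem of~\cite{CE} translates a $\CMSO$ formula about subsets of the output of a transduction into a $\CMSO$ formula about tuples of subsets of the input, with additional set parameters. It has the following immediate consequence.

\begin{lemma}\label{lem:pull}
For every $\CMSO$-transduction $\mathsf I$ and $\CMSO$ formula $\mu$ there is a $\CMSO$ formula $\mu'$ such that for every finite structure $\mathbb A$, each group defined by $\mu$ in a structure from $\mathsf I(\mathbb A)$ is defined by $\mu'$ in $\mathbb A$.
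\end{lemma}

\subsection{Classes with bounded cliquewidth}

We use the logical characterization of cliquewidth.

\begin{theorem}[see~\cite{CE}]\label{thm:cw}
If $\Cc$ has bounded cliquewidth, then there are a finite alphabet and an $\MSO$-transduction that produces every graph of $\Cc$ from some finite binary tree labelled with this alphabet.
\end{theorem}

Let $\Cc$ have bounded cliquewidth and fix $\mu$. By Theorem~\ref{thm:cw} and Lemma~\ref{lem:pull}, all groups defined by $\mu$ in graphs from $\Cc$ are defined by a single $\CMSO$ formula $\mu'$ in finite labelled binary trees. Regard such a tree as a subset of $T$, and encode it, together with its labels and the parameters of $\mu'$, in an advice tree. Tuples of its subsets are encoded by their characteristic functions. Counting a finite subset of $T$ modulo a constant is expressible in $\MSO$, using the lexicographic order. Hence, by Lemma~\ref{lem:rabin}, one tree automaton presents all these groups, with varying advice. Theorem~\ref{thm:structure} provides the required number $m$.

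\subsection{Classes with unbounded cliquewidth}

The $n\times n$ \emph{grid} is the set $[n]\times[n]$ with the successor relation in each coordinate. Courcelle and Oum proved the following statement for undirected grid graphs. The two successor relations are recovered by guessing the coordinates modulo~$3$; see~\cite{PP}.

\begin{theorem}[Corollary~7.5 of~\cite{CO}]\label{thm:grids}
If $\Cc$ has unbounded cliquewidth, then some $\CMSO$-transduction produces arbitrarily large grids from the graphs of $\Cc$.
\end{theorem}

Encode a permutation of $[n]$ by its graph, which is a subset of the $n\times n$ grid. Equality of first coordinates, equality of second coordinates, and the diagonal are all $\MSO$-definable. Using the diagonal, we can also say that the second coordinate of one point equals the first coordinate of another. So a single $\MSO$ formula expresses that $X,Y,Z$ are graphs of permutations and that $(i,j)\in X$ and $(j,l)\in Y$ imply $(i,l)\in Z$. This formula defines $\Sym(n)$ in the $n\times n$ grid.

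Let $\Cc$ have unbounded cliquewidth. By Theorem~\ref{thm:grids} and Lemma~\ref{lem:pull}, one $\CMSO_1$ formula defines $\Sym(n)$ in graphs from $\Cc$ for arbitrarily large $n$. For $n>\max(m,4)$, the alternating group of degree $n$ is simple and has more than $m!$ elements, so it has no proper subgroup of index at most $m$. It is therefore contained in $\Sym(n)^{[m]}$, which is thus not abelian. This completes the proof of Theorem~\ref{thm:graphs}.

\end{document}
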